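\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\ra{\rightarrow}
\def\bZ{{\mathbb Z}}
\def\bQ{{\mathbb Q}}
\def\bU{{\mathbb U}}
\def\hB{\widehat{B}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Curvature on the integers via power maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Buium proved that the arithmetic Chern connections on $GL_n$ can be algebraized by correspondences, and he computed degrees and curvatures of these correspondences for split forms. We give a short proof of his theorem. For $n=2$ the proof rests on four rational functions which every one of the lifts of Frobenius raises to the $p$-th power. The same argument shows that the curvature vanishes for the split symmetric form in rank two, a case left open in his paper.
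\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to give a simpler proof of the main theorem of Buium's paper \cite{B}, namely Theorem 5.2 there, which contains Theorems 1.1--1.3 there. No result of \cite{B} is used in our proof. The motivation for the theory, which treats the primes as directions on a manifold $\Spec\bZ$, is explained in \cite{BB,survey,book}.

We begin with the setting. Let $A=\bZ[1/M,\zeta_N]$, where $M$ is even and $\zeta_N$ is a primitive $N$-th root of unity, and let $K=\bQ(\zeta_N)$. For an $n\times n$ matrix $x$ of indeterminates put
$$B=A[x,\det(x)^{-1}],\qquad G=GL_n=\Spec B,\qquad E=K(x).$$
The letters $p,p'$ denote members of a fixed set of primes not dividing $MN$; in particular they are odd. We write $\hB$ for the $p$-adic completion of $B$, and $u^{(p)}$ for the matrix of $p$-th powers of the entries of a matrix $u$. A {\it lift of Frobenius} is a ring endomorphism $\phi_p$ of $\hB$ inducing the $p$-th power map modulo $p$; by Hensel's lemma it sends $\zeta_N$ to $\zeta_N^p$. To give an {\it adelic connection} is to give one such lift for each $p$.

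Let $q\in GL_n(A)$ satisfy $q^t=\pm q$. Buium and Dupuy \cite{BD} proved that there is exactly one adelic connection $(\phi_p)$ for which the matrices $\Phi=\phi_p(x)$ satisfy
\begin{equation}\label{chern}
\Phi^t\phi_p(q)\Phi=(x^tqx)^{(p)},\qquad
x^{(p)t}\phi_p(q)\Phi=\Phi^t\phi_p(q)x^{(p)}.
\end{equation}
It is called the {\it Chern connection} attached to $q$; the equations \eqref{chern} are the two commutative diagrams of \cite[(1.1)]{B} written out. We call $q$ {\it split} if $n=2r$ and $q=\left(\begin{smallmatrix}0&1_r\\ \pm1_r&0\end{smallmatrix}\right)$.

Lifts for different primes act on different rings. In order to form their commutators, Buium replaces each $\phi_p$ by a correspondence $\Gamma_p$ on the field $E$. Such a family is a {\it correspondence structure}, and it has a {\it curvature} $(\varphi^*_{pp'})$ and a {\it $(1,1)$-curvature} $(\varphi^*_{p\bar p'})$; the definitions are in Sections 2 and 3. The principal assertions are the following two. The complete statement is Theorem \ref{main}.

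\begin{theorem}\label{one}
Every Chern connection on $GL_n$ has a correspondence structure.
\end{theorem}

\begin{theorem}\label{two}
Let $n=2$ and let $q$ be split. Put $m=2$ if $q^t=-q$ and $m=4$ if $q^t=q$. The correspondence structure can be chosen so that each $\Gamma_p$ is irreducible, of left degree $m$ and right degree $mp^4$, and so that $\varphi^*_{pp'}=0$ and $\varphi^*_{p\bar p'}\neq0$ for all $p,p'$.
\end{theorem}

These results are Buium's, except for the right degree and the vanishing of $\varphi^*_{pp'}$ when $q^t=q$. That vanishing is stated as an open problem in \cite{B}; see also \cite{survey}.

The proof has three ingredients. First, the matrix square root defining $\phi_p$ is written as $1+pz$. The equation for $z$ is then linear modulo $p$, so no classification of square roots is needed to obtain an \'etale model. Second, a single specialization of $x$ gives both the degree and the irreducibility in the split symmetric case, for every even $n$. Third, for $n=2$ and $x=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$, the lift $\phi_p$ raises to the $p$-th power the four functions
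\begin{equation}\label{coords}
(w_1,w_2,w_3,w_4)=
\begin{cases}
(b/a,\ c/a,\ d/a,\ ad-bc)&\text{if } q^t=-q,\\
(2ab,\ 2ac,\ 2bd,\ ad+bc)&\text{if } q^t=q.
\end{cases}
\end{equation}
In both cases, then, $\Gamma_p$ is the pull-back of a power map along a finite field extension independent of $p$. Its right degree, its trace and its commutation properties can be read off from this. The explicit square root of a $2\times2$ matrix, which occupies much of the proof in \cite{B}, is never computed.

Several ideas are taken from earlier work. The square root formula \eqref{root} is from \cite{BD}. From \cite{B} come the plan of adjoining this square root, the reduction to $2\times2$ blocks, the use of the trace of the square root as a generator (there for $n=2$), and the element $\beta_p$ below. The identity $\phi_p(ab)=2^{p-1}a^pb^p$ is also in \cite{B}, where it results from an explicit computation and serves, as it does here, to detect the $(1,1)$-curvature. The substitution $1+pz$ is a standard device, and we claim no novelty for it; compare the Christoffel symbols in \cite{LC}, where Levi-Civita connections are algebraized as well.

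Section 2 treats correspondences on $E$, in particular those coming from power maps. Section 3 attaches a correspondence to a lift of Frobenius given by a square root. Section 4 contains the full theorem and its proof.

\section{Correspondences on a field}

We use the terminology of \cite{B}, expressed in terms of rings. A {\it correspondence} on $E$ is a triple $\Gamma=(F,\pi,\varphi)$, where $F$ is a non-zero finite product of fields and $\pi,\varphi:E\ra F$ are finite ring homomorphisms. Their degrees are the {\it left} and the {\it right degree} of $\Gamma$, and $\Gamma$ is {\it irreducible} if $F$ is a field. Composition is defined by
$$\Gamma'\circ\Gamma=(F\otimes_{\varphi,E,\pi'}F',\ \pi\otimes1,\ 1\otimes\varphi').$$
Two correspondences $\Gamma,\Gamma'$ are {\it compatible} if $\varphi\otimes1$ and $1\otimes\varphi'$ agree in some field factor of $F\otimes_{\pi,E,\pi'}F'$. They {\it commute} if $\Gamma\circ\Gamma'$ and $\Gamma'\circ\Gamma$ are isomorphic, and they {\it partially commute} if these two composites are compatible.

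A correspondence acts on $E$ by $\Gamma^*=\tr_\pi\circ\,\varphi$. Let $\bU$ be an algebraically closed field containing $E$. Then $\Gamma$ also acts on formal rational linear combinations of embeddings $\sigma:E\ra\bU$, by
$$\Gamma_*[\sigma]=\sum_{\rho:F\ra\bU,\ \rho\pi=\sigma}[\rho\varphi].$$
The universal property of the tensor product gives $(\Gamma'\circ\Gamma)_*=\Gamma'_*\Gamma_*$.

Let $\iota$ be the $K$-automorphism $x\mapsto-x$ of $E$, with eigenspaces $E^+$ and $E^-$; thus $[E:E^+]=2$. One says that $\Gamma$ is {\it partially induced} from $E^+$ if $\Gamma^*(E^+)\subset E^+$ and $\Gamma^*(E^-)=0$, and {\it induced} from $E^+$ if moreover $\varphi(E^+)\subset\pi(E^+)$.

\begin{lemma}\label{star}
If $\Gamma_*$ and $\Gamma'_*$ commute, then $\Gamma^*$ and $\Gamma'^*$ commute, and $\Gamma$ and $\Gamma'$ partially commute.
\end{lemma}

\begin{proof}
A trace is a sum of conjugates, so replacing each symbol $[\tau]$ by the map $\tau$ turns $\Gamma'_*\Gamma_*[\sigma]$ into $\sigma\Gamma^*\Gamma'^*$. This gives the first assertion, which is noted in \cite{B}. For the second, choose a term $[\tau]$ of $(\Gamma\circ\Gamma')_*[\sigma]=(\Gamma'\circ\Gamma)_*[\sigma]$. The ring of each composite then has a homomorphism to $\bU$ restricting to $\sigma$ on the left and to $\tau$ on the right. The product of these two homomorphisms factors through a field factor of the required kind.
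\end{proof}

Let $w=(w_1,\dots,w_{n^2})$ be a transcendence basis of $E/K$. Put $L=K(w)$ and $m=[E:L]$, and let $\psi_p$ be the endomorphism of $L$ with $\zeta_N\mapsto\zeta_N^p$ and $w_i\mapsto w_i^p$. The {\it power correspondence} attached to $w$ and $p$ is
$$(E\otimes_{\psi_p,L}E,\ \pi,\ \varphi),\qquad \pi(v)=v\otimes1,\qquad \varphi(v)=1\otimes v,$$
where $L$ acts through $\psi_p$ on the first factor and through the inclusion on the second.

\begin{lemma}\label{power}
Let $\Gamma_p$ be the power correspondences attached to $w$.

1) $\Gamma_p$ has left degree $m$ and right degree $mp^{n^2}$.

2) $\Gamma_p^*=\psi_p\circ\tr_{E/L}$.

3) If $L\subset E^+$, then $\Gamma_p$ is partially induced from $E^+$, and it is induced from $E^+$ exactly when $m=2$.

4) $\Gamma_{p*}$ and $\Gamma_{p'*}$ commute for all $p,p'$.
\end{lemma}

\begin{proof}
The two degrees are $[E:L]$ and $[E:\psi_p(L)]$, which gives 1). Assertion 2) says that the trace commutes with base change. In 3), the map $\iota$ is an automorphism over $L$, so $\tr_{E/L}$ kills $E^-$; also $\Gamma_p^*(E)\subset L\subset E^+$. We have $\varphi(v)=\pi(\psi_p(v))$ for $v\in L$, whereas $1\otimes v\notin E\otimes1$ for $v\notin L$. Hence $\Gamma_p$ is induced exactly when $L=E^+$. Finally, $\Gamma_{p*}[\sigma]$ is the sum of the $m$ embeddings of $E$ extending $\sigma\psi_p$, so
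$$\Gamma_{p'*}\Gamma_{p*}[\sigma]=m\sum_{\tau|_L=\sigma\psi_p\psi_{p'}}[\tau].$$
Since $\psi_p\psi_{p'}=\psi_{p'}\psi_p$, assertion 4) follows.
\end{proof}

\section{Correspondences compatible with lifts of Frobenius}

\begin{definition}\label{compat}
A correspondence $(F,\pi,\varphi)$ is {\it compatible} with a lift of Frobenius $\phi_p$ if there are an \'etale $B$-algebra $C$ and a ring homomorphism $\varphi_C:B\ra C$ with the following properties:

1) $\hB\ra\widehat C$ is an isomorphism, under which $\varphi_C$ completes to $\phi_p$;

2) $F=E\otimes_BC$, with $\pi$ the structure map and $\varphi$ extending $\varphi_C$.

\noindent A {\it correspondence structure} for $(\phi_p)$ is a family $(\Gamma_p)$ in which each $\Gamma_p$ is compatible with $\phi_p$.
\end{definition}

Let $\Gamma_{\bar p}$ be the correspondence with $F=E$, $\pi=\mathrm{id}$, $\varphi(\zeta_N)=\zeta_N^p$ and $\varphi(x)=x^{(p)}$. The {\it curvature} and the {\it $(1,1)$-curvature} of a correspondence structure are given by
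$$\varphi^*_{pp'}=\frac{[\Gamma^*_{p'},\Gamma^*_p]}{pp'},\qquad
\varphi^*_{p\bar p'}=\frac{[\Gamma^*_{\bar p'},\Gamma^*_p]}{pp'}\quad(p\neq p'),\qquad
\varphi^*_{p\bar p}=\frac{[\Gamma^*_{\bar p},\Gamma^*_p]}{p}.$$
The same formulas with lower stars define $\varphi_{pp'*}$ and $\varphi_{p\bar p'*}$.

Since $\det(x^{(p)})\equiv\det(x)^p$ mod $p$, the ring $B'=B[\det(x^{(p)})^{-1}]$ is a subring of $\hB$, and $B/pB=B'/pB'=\hB/p\hB$. Every lift of Frobenius can be written as $\phi_p(x)=x^{(p)}y$, where $y$ is a matrix over $\hB$ with $y\equiv1$ mod $p$.

\begin{proposition}\label{alg}
Suppose that $y^2$ has entries in $B'$. Let
$$F_p=E[y]=E[\phi_p(x)]\subset E\otimes_B\hB$$
be the $E$-algebra generated by the entries of $y$, and let $\pi_p:E\ra F_p$ be the inclusion. Then $\phi_p|_B$ extends to a homomorphism $\varphi_p:E\ra F_p$, and $\Gamma_p=(F_p,\pi_p,\varphi_p)$ is a correspondence compatible with $\phi_p$.
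\end{proposition}

\begin{proof}
Write $y^2=1+pu$, with $u$ a matrix over $B'$. Then $z=(y-1)/p$ is a solution in $\hB$ of
$$2z+pz^2=u.$$
Regard this as a system of $n^2$ equations in a matrix $z$ of indeterminates, let $J$ be its Jacobian determinant, and put
$$C_0=B'[z,J^{-1},\det(1+pz)^{-1}]/(2z+pz^2-u).$$
By the Jacobian criterion $C_0$ is \'etale over $B$. Modulo $p$ the system reads $z=u/2$, while $J=2^{n^2}$ and $\det(1+pz)=1$. Hence $C_0/pC_0=B/pB$. As neither ring has $p$-torsion, $\hB\ra\widehat{C_0}$ is an isomorphism. Its inverse is induced by the $B$-algebra map $C_0\ra\hB$, $z\mapsto(y-1)/p$.

The ring $C_0$ is regular, so it is a finite product of domains. Let $C=\prod C_i$ be the product of those factors in which $p$ is not a unit. Then $\widehat C=\widehat{C_0}=\hB$, and $C$ embeds in $\hB$ by Krull's intersection theorem. Since $y\in GL_n(C)$, we have $\phi_p(B)\subset C$. This gives property 1) of Definition \ref{compat}. The algebra $E\otimes_BC$ is finite over $E$ and is the product of the fraction fields of the $C_i$. It equals $E[y]$, because in a finite $E$-algebra the inverse of a unit is a polynomial in that unit.

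It remains to extend $\phi_p$ to $E$. Let $I$ be the kernel of the map $B\ra C_i$ given by $\phi_p$. Choose a prime of $C_i$ minimal over $p$. Modulo $p$, the map $\phi_p:B\ra C$ is the Frobenius of $B/pB$, so the preimage of this prime is a prime $\mathfrak p$ of $B$ minimal over $p$. Now $\mathfrak p$ has height one, $I\subset\mathfrak p$ is prime, and $p\notin I$. Therefore $I=0$, and $E$ embeds in the fraction field of $C_i$. This embedding is finite, as both fields are finitely generated of transcendence degree $n^2$ over $\bQ$.
\end{proof}

\section{Correspondence structure for Chern connections}

\begin{theorem}\label{main}
Let $q\in GL_n(A)$ with $q^t=\pm q$.

1) Proposition \ref{alg} applies to the Chern connection attached to $q$, and so gives it a correspondence structure $(\Gamma_p)$.

2) Let $n=2$ and let $q$ be split with $q^t=-q$. Then $\Gamma_p$ is irreducible, of left degree $2$ and right degree $2p^4$, and is induced from $E^+$.

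3) Let $n$ be even and let $q$ be split with $q^t=q$. Then $\Gamma_p$ is irreducible of left degree $2^n$. For $n=2$ it has right degree $4p^4$, and it is partially induced, but not induced, from $E^+$.

4) Let $n=2$ and let $q$ be split, of either sign. For all $p,p'$ the correspondences $\Gamma_p$ and $\Gamma_{p'}$ partially commute, and
$$\varphi^*_{pp'}=0,\qquad\varphi_{pp'*}=0,\qquad\varphi^*_{p\bar p'}\neq0,\qquad\varphi_{p\bar p'*}\neq0.$$
If $q^t=-q$ and $p\neq p'$, then $\Gamma_p$ and $\Gamma_{p'}$ do not commute.
\end{theorem}

This contains all of \cite[Theorem 5.2]{B}. The condition $p\neq p'$ in the last sentence is not written there, but it is necessary, since a correspondence commutes with itself.

We shall use Kummer theory in the following form. Call elements $c_1,\dots,c_l$ of a field $k$ of characteristic zero {\it independent} if no product over a non-empty subset of them is a square in $k$. In that case $k[T_1,\dots,T_l]/(T_i^2-c_i)$ is a field, with Galois group $\{\pm1\}^l$ over $k$ acting by sign changes on the $T_i$.

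Set
$$Q=x^{(p)t}\phi_p(q)x^{(p)},\qquad f=Q^{-1}(x^tqx)^{(p)}.$$
The entries of $f$ lie in the factorial ring $R=K[x,\det(x^{(p)})^{-1}]$, and also in $B'$. Let $\lambda_1,\dots,\lambda_n$ be the eigenvalues of $f$ in an algebraic closure $\overline E$ of $E$, and put
$$P(T)=\prod_{\epsilon\in\{\pm1\}^n}\Big(T-\sum_i\epsilon_i\sqrt{\lambda_i}\Big).$$
This product is symmetric in the $\sqrt{\lambda_i}$ and even in each of them. Its coefficients are therefore universal integer polynomials in the entries of $f$.

\begin{lemma}\label{irred}
If $q$ is split with $q^t=q$, then $P$ is irreducible over $E$.
\end{lemma}

\begin{proof}
By Gauss's lemma, a factorization of $P$ into monic polynomials over $E$ would be a factorization over $R$. So it suffices to find one specialization of $R$ under which $P$ is irreducible. Let $n=2r$, let $S=\mathrm{diag}(s_1,\dots,s_r)$ with indeterminate entries, and specialize to $K(s_1,\dots,s_r)$ by
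$$x=\begin{pmatrix}1&S\\S&1\end{pmatrix},\qquad\text{so that}\qquad
x^tqx=\begin{pmatrix}2S&1+S^2\\1+S^2&2S\end{pmatrix}.$$
On the vectors $e_i\pm e_{r+i}$ the matrices $q$, $x^{(p)}=x^{(p)t}$ and $(x^tqx)^{(p)}$ act by the scalars $\pm1$, $1\pm s_i^p$ and $(2s_i)^p\pm(1+s_i^2)^p$. Thus $f$ has the eigenvalues
$$\frac{h(\pm s_i)}{(1\pm s_i^p)^2},\qquad\text{where}\quad
h(s)=(1+s^2)^p+(2s)^p=\prod_{\xi^p=1}(s^2+2\xi s+1).$$
The $2p$ quadratics $s^2\pm2\xi s+1$ are pairwise coprime, and those with $\xi\neq1$ have simple roots. So each of $h(s)$, $h(-s)$ has a simple root which is not a root of the other, and the $n$ eigenvalues are independent. By Kummer theory the $2^n$ signed sums of their square roots are distinct and form one Galois orbit. Hence the specialized $P$ is irreducible.
\end{proof}

{\it Proof of Theorem \ref{main}}. With $\Phi=x^{(p)}y$, the equations \eqref{chern} become $y^tQy=(x^tqx)^{(p)}$ and $Qy=y^tQ$. Therefore
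\begin{equation}\label{root}
y^2=f,
\end{equation}
and assertion 1) follows from Proposition \ref{alg}. We divide the rest into five claims.

\medskip

{\it Claim 1. If $q$ is split with $q^t=q$, then $F_p$ is a field of degree $2^n$ over $E$.}

By Lemma \ref{irred}, $P$ has no multiple roots, so the $\lambda_i$ are distinct. A square root of $f$ over $\overline E$ commutes with $f$. It is therefore diagonal in an eigenbasis of $f$, with entries $\pm\sqrt{\lambda_i}$. So there are at most $2^n$ such square roots, and their traces are roots of $P$. An $E$-homomorphism $F_p\ra\overline E$ is determined by the image of $y$, which is one of these square roots. Since $F_p$ is a product of finite extensions of $E$, we get $\dim_EF_p\leq2^n$ and $P(\tr y)=0$. Thus $F_p$ contains the field $E[T]/(P)$, of degree $2^n$, and is equal to it.

\medskip

From now on $n=2$, $q$ is split, and $x=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$. Put
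$$D_k=\det(x^{(k)})=\prod_{\xi^k=1}(ad-\xi bc),\qquad\beta_p=D_1^p/D_p.$$
The displayed factors of $D_k$ are distinct irreducible polynomials over $\mathbb C$. In particular $\beta_p$ is not a square in $E$.

\medskip

{\it Claim 2. If $q^t=-q$, then $\Phi=\theta x^{(p)}$ with $\theta^2=\beta_p$, and $F_p=E[\theta]$ is a field of degree $2$ over $E$.}

Here $x^tqx=D_1q$ and $Q=D_pq$, so $f$ is the scalar $\beta_p$. Let $\theta\in\hB$ be the square root of $\beta_p$ congruent to $1$ mod $p$. Then $(y-\theta)(y+\theta)=0$, and $y+\theta\equiv2$ mod $p$ is invertible. Hence $y=\theta$, and the claim follows.

\medskip

{\it Claim 3. The functions \eqref{coords} satisfy $\varphi_p(w_i)=w_i^p$, and $\Gamma_p$ is the power correspondence attached to them. Here $m=2$ if $q^t=-q$ and $m=4$ if $q^t=q$.}

For $q^t=-q$ the identities are immediate from Claim 2. For $q^t=q$ we have $x^tqx=\left(\begin{smallmatrix}w_2&w_4\\w_4&w_3\end{smallmatrix}\right)$, so the first equation in \eqref{chern} gives the identities for $w_2,w_3,w_4$. Writing $\Phi=\left(\begin{smallmatrix}a'&b'\\c'&d'\end{smallmatrix}\right)$, we thus have $a'c'=2^{p-1}a^pc^p$ and $b'd'=2^{p-1}b^pd^p$. The second equation in \eqref{chern} says that
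$$e:=d^pa'-c^pb'=a^pd'-b^pc'.$$
Consequently
$$a'b'e=a^pa'(b'd')-b^pb'(a'c')=2^{p-1}a^pb^pe.$$
Since $e\equiv D_1^p$ mod $p$, the element $e$ is a unit of $\hB$. Cancelling it gives $\varphi_p(w_1)=w_1^p$.

Let $L=K(w_1,\dots,w_4)$. In both cases \eqref{coords} shows that $E=L(a)$, and we have, respectively,
$$(w_3-w_1w_2)a^2=w_4,\qquad\qquad 4w_3a^4-4w_1w_4a^2+w_1^2w_2=0.$$
So $w$ is a transcendence basis, and $[E:L]\leq[F_p:E]$ by Claims 2 and 1. As $\varphi_p$ restricts to $\psi_p$ on $L$, there is an $E$-algebra map
$$E\otimes_{\psi_p,L}E\ra F_p,\qquad v\otimes v'\mapsto v\,\varphi_p(v').$$
It is surjective because $F_p=E[\Phi]$. By the inequality of degrees it is an isomorphism, and Claim 3 is proved.

\medskip

Clearly $L\subset E^+$. Claims 1--3 and Lemma \ref{power} now give assertions 2) and 3), together with $\varphi_{pp'*}=0$. Lemma \ref{star} then gives $\varphi^*_{pp'}=0$ and partial commutation. Two claims remain.

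\medskip

{\it Claim 4. $\varphi^*_{p\bar p'}\neq0$, and hence $\varphi_{p\bar p'*}\neq0$ by Lemma \ref{star}, for all $p,p'$.}

On $L$ we have $\Gamma_p^*=m\varphi_p$. If $q^t=q$, then $\Gamma^*_{\bar p'}(w_1)=2^{1-p'}w_1^{p'}$, so
$$\Gamma^*_{\bar p'}\Gamma^*_p(w_1)=4\cdot2^{p(1-p')}w_1^{pp'}\ \neq\ 4\cdot2^{1-p'}w_1^{pp'}=\Gamma^*_p\Gamma^*_{\bar p'}(w_1).$$
If $q^t=-q$, then $L=E^+$ contains $D_1$ and $D_{p'}$, and Claim 2 gives
$$\Gamma^*_{\bar p'}\Gamma^*_p(D_1)=2D_{p'}^p,\qquad
\Gamma^*_p\Gamma^*_{\bar p'}(D_1)=2\varphi_p(D_{p'})=2\beta_p^{p'}D_{pp'}.$$
For $\xi$ of order $pp'$, the second function vanishes along $ad=\xi bc$ and the first does not.

\medskip

{\it Claim 5. If $q^t=-q$ and $p\neq p'$, then $\Gamma_p$ and $\Gamma_{p'}$ do not commute.}

By Claim 2, $\varphi_p(\beta_{p'})=D_p^{p'}/D_{pp'}$. As an $E$-algebra via its left map, the ring of $\Gamma_{p'}\circ\Gamma_p$ is $F_p[T]/(T^2-\varphi_p(\beta_{p'}))$. It is therefore obtained from $E$ by adjoining square roots of $D_1D_p$ and $D_pD_{pp'}$. The elements $D_1,D_p,D_{p'},D_{pp'}$ are independent, since each has a simple factor dividing none of those listed before it. By Kummer theory, $D_1D_{p'}$ is not a square in this ring. But it is a square in the ring of $\Gamma_p\circ\Gamma_{p'}$, which contains $F_{p'}$. This proves Claim 5, and with it the theorem.
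\qed

\begin{remark}
The correspondences $\Gamma_p$ have the smallest possible left degree. Indeed, for any $C$ as in Definition \ref{compat}, the image of $E\otimes_BC$ in $E\otimes_B\hB$ contains the entries of $\phi_p(x)$, hence contains $F_p$. This answers, for the forms in assertions 2) and 3), the question on minimal left degrees raised in the Introduction of \cite{B}. For these forms the correspondences constructed in \cite{B} have the same left degrees as ours, so they are isomorphic to ours. In particular the vanishing of $\varphi^*_{pp'}$ for $n=2$ and $q^t=q$ holds for the very structure considered there.
\end{remark}

\end{document}
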